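\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[left=2.0cm,right=2.0cm,top=2.3cm,bottom=2.5cm]{geometry}
\usepackage{cite}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\m}{\mathsf m}
\newcommand{\dd}{\,{\rm d}}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cut}{cut}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\title[Equality in Borell-Brascamp-Lieb inequalities: a short proof]
{A short proof of the equality cases in Borell-Brascamp-Lieb inequalities on Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

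\begin{abstract}
By parametrizing optimal mass transportation from an intermediate point, we give a short proof of the estimate of Balogh and Krist\'aly for the Borell-Brascamp-Lieb deficit on complete Riemannian manifolds, and of their characterization of equality, for all exponents $p\geq-\frac1n$. Both endpoints of a transport geodesic are Lipschitz functions of the intermediate point, generated by a single $C^{1,1}$ function. Consequently, the area formula and Minkowski's determinant inequality replace the second order theory of Kantorovich potentials on which the original proof rests. The deficit is expressed as an $L^1$-distance to the displacement interpolant, and the equality cases are read off from this expression.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
For $s\in(0,1)$ and $a,b>0$, let
$$\M_s^p(a,b)=\left((1-s)a^p+sb^p\right)^{1/p},$$
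extended by continuity to $p=0$ and $p=\pm\infty$, and let $\M_s^p(a,b)=0$ when $ab=0$. According to Borell \cite{Borell} and Brascamp and Lieb \cite{BL}, if $p\geq-\frac1n$ and the integrable functions $f,g,h:\R^n\to[0,\infty)$ verify $h((1-s)x+sy)\geq\M_s^p(f(x),g(y))$ for all $x,y$, then
\begin{equation}\label{BBL}
\|h\|_1\geq \M_s^{\frac p{1+np}}(\|f\|_1,\|g\|_1).
\end{equation}
The extremal functions were found by Dubuc \cite{Dubuc}; for recent work on equality and stability in $\R^n$, see Figalli, van Hintum and Tiba \cite{FHT} and Machado and Ramos \cite{MR}.

Cordero-Erausquin, McCann and Schmuckenschl\"ager \cite{CMS} extended \eqref{BBL} to Riemannian manifolds. In that setting, Balogh and Krist\'aly \cite{BK} bounded the deficit from below and described the equality cases by means of the optimal transport map. Their proof combines a quantitative H\"older inequality with the Jacobian inequality, the Monge-Amp\`ere equation and the change of variables formula quoted from \cite{CMS}. The latter results carry most of the weight. They require the Aleksandrov-Bangert theorem, a differential calculus for non-Lipschitz transport maps, and the failure of semiconvexity of the squared distance at the cut locus. A new proof of the equality cases in the Brunn-Minkowski inequality on manifolds is the subject of a recent preprint by Farooqui \cite{Farooqui}; we have not had access to its text and make no comparison with it.

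The purpose of this note is to prove the main results of \cite{BK} {\it without any of this second order theory}. From optimal transportation we use only McCann's existence theorem \cite{McCann}, which is already needed to state them.

\subsection{Description of the main results and of the method}
Let $(M,w)$ be a connected, complete $n$-dimensional Riemannian manifold with distance $d$ and measure $\m$, and fix $s\in(0,1)$. The set of $s$-intermediate points and the volume distortion coefficient are
$$Z_s(x,y)=\{z: d(x,z)=sd(x,y),\ d(z,y)=(1-s)d(x,y)\},\qquad
v_s(x,y)=\lim_{r\to0}\frac{\m(Z_s(x,B(y,r)))}{\m(B(y,sr))},$$
the latter being considered for $y$ outside the cut locus $\cut(x)$. For $p\in[-\frac1n,+\infty]$ we put
$$\tilde p=\frac p{1+np},\qquad \theta=\frac1{1+np},$$
where $(\tilde p,\theta)=(\frac1n,0)$ if $p=+\infty$; if $p=-\frac1n$, then $\tilde p=-\infty$ and $\theta$ is not used.

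Throughout the paper, $f,g,h:M\to[0,\infty)$ are compactly supported functions with finite positive integrals such that
\begin{equation}\label{hyp}
h(z)\geq\M_s^p\left(\frac{f(x)}{v_{1-s}(y,x)},\frac{g(y)}{v_s(x,y)}\right)\quad\text{whenever } y\notin\cut(x),\ z\in Z_s(x,y).
\end{equation}
(No condition is needed for cut pairs.) We write
$$\Lambda=\M_s^{\tilde p}(\|f\|_1,\|g\|_1),\qquad \tilde f=\frac f{\|f\|_1},\qquad \tilde g=\frac g{\|g\|_1},\qquad \tilde h=\frac h\Lambda,$$
and the {\it Borell-Brascamp-Lieb deficit} is $\delta_{M,s}^p(f,g,h)=\|\tilde h\|_1-1$. Let $\psi=\exp(-\nabla\varphi)$ be the optimal map from $\mu=\tilde f\dd\m$ to $\nu=\tilde g\dd\m$ for the cost $d^2/2$, let $\psi_s=\exp(-s\nabla\varphi)$, and let $\mu_s=(\psi_s)_\#\mu$. Finally, set
$$a(x)=\frac{f(x)}{v_{1-s}(\psi(x),x)},\qquad b(x)=\frac{g(\psi(x))}{v_s(x,\psi(x))},\qquad
G(x)=G_s^{p,n}\left(a(x),b(x),\frac1{\|f\|_1},\frac1{\|g\|_1}\right),$$
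where $G_s^{p,n}\geq0$ is the gap-function of \cite{BK}, recalled in \S\ref{sec-main}. The first result contains \cite[Theorem 1.1]{BK}.

\begin{theorem}\label{thm-deficit} {\bf (Deficit estimate)}
Let $p\geq-\frac1n$ and assume \eqref{hyp}. Then $\mu_s$ has a density $\rho$, and
$$\delta_{M,s}^p(f,g,h)=\|\tilde h-\rho\|_1\geq\int_M\tilde f\,(e^{G}-1)\dd\m\geq\int_M\tilde f\,G\dd\m.$$
\end{theorem}

The second one consists of \cite[Theorems 1.2 and 2.1]{BK}.

\begin{theorem}\label{thm-equality} {\bf (Characterization of equality)}
Assume \eqref{hyp}. For $p>-\frac1n$, one has $\delta_{M,s}^p(f,g,h)=0$ if and only if the following three conditions are satisfied$:$
\begin{itemize}
\item[(i)] the sets $\supp h$ and $\psi_s(\supp f)$ differ by a null set$;$
\item[(ii)] $\Jac(\psi_s)(x)=v_{1-s}(\psi(x),x)\left[\M_s^{\tilde p}\left(1,\frac{\|g\|_1}{\|f\|_1}\right)\right]^{n\tilde p}$ for a.e. $x\in\supp f;$
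\item[(iii)] $\displaystyle\frac{h(\psi_s(x))}{\Lambda^\theta}=\frac{a(x)}{\|f\|_1^\theta}=\frac{b(x)}{\|g\|_1^\theta}$ for a.e. $x\in\supp f$.
\end{itemize}
For $p=-\frac1n$, the same is true with {\rm (ii)} and {\rm (iii)} replaced by
\begin{itemize}
\item[(ii$'$)] $\displaystyle h(\psi_s(x))=\M_s^{-\frac1n}(a(x),b(x))=\frac{f(x)}{\Jac(\psi_s)(x)}$ for a.e. $x\in\supp f;$
\item[(iii$'$)] $\|f\|_1=\|g\|_1$.
\end{itemize}
\end{theorem}

Here $\supp f=\{f>0\}$, and $\Jac$ is the modulus of the determinant of the differential. The map $\psi_s$ is determined only $\mu$-a.e. We regard it as defined on a subset $A\subseteq\supp f$ of full $\mu$-measure on which it is differentiable and sends null sets to null sets (see Proposition \ref{prop}); thus $\psi_s(\supp f)$ means $\psi_s(A)$. Up to null sets, nothing depends on the choice of $A$. These conventions are implicit in the proof given in \cite{BK}, and they are necessary; see Remark \ref{rem-supp}.

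\medskip
The idea is to take $z=\psi_s(x)$, rather than $x$, as the independent variable. One function $u\in C^{1,1}_{\rm loc}(M)$ then produces both endpoints,
$$x=\exp_z(-s\nabla u(z)),\qquad \psi(x)=\exp_z((1-s)\nabla u(z)).$$
These maps are locally Lipschitz, so the ordinary area formula applies to them. Moreover, $z$ is never a cut point of either endpoint, so the squared distances to the endpoints are smooth near $z$. One computation at $z$ gives both the distortion inequality and the fact that $\psi(x)\notin\cut(x)$.

Several ingredients are due to others. The Lipschitz dependence on the intermediate point goes back to Minty in $\R^n$ and to Mather on manifolds; in optimal transportation it appears in Bernard and Buffoni \cite{BB}, Fathi and Figalli \cite{FF} and Villani \cite[Chapter 8]{Villani}. For $C^{1,1}$ potentials along an interpolation, see also Metsch \cite{Metsch}. We obtain $u$ from Ilmanen's insertion lemma \cite{Ilmanen,FZ}. The conclusions of Proposition \ref{prop} are those of \cite{CMS}, where Minkowski's inequality is likewise applied to Hessians; a Jacobian inequality written from the barycenter was derived from that theory by Kim and Pass \cite{KP}. The refined Young inequality \eqref{young} is the one used in \cite{BK}, and the bound $\tilde h\geq\rho$ is implicit in \cite{CMS,BK}. Our contribution is the direct route from Ilmanen's lemma to Theorems \ref{thm-deficit} and \ref{thm-equality}, together with a much shorter treatment of the gap-function.

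\subsection{Organization of the paper}
In \S\ref{sec-interp} we estimate the density $\rho$; this replaces all the second order results that \cite{BK} quotes from \cite{CMS}. In \S\ref{sec-main} we prove a quantitative H\"older inequality and deduce both theorems. The Appendix (\S\ref{appendix}) contains, for completeness, a proof of Ilmanen's lemma.

\section{Optimal transportation seen from the intermediate point}\label{sec-interp}

We use the following classical facts.
\begin{itemize}
\item {\it McCann's theorem} \cite{McCann}. Let $K$ be a closed ball containing the closures of $\supp f$ and $\supp g$ in its interior. There is a continuous function $\eta:K\to\R$ such that
\begin{equation}\label{phi}
\varphi(x)=\min_{y\in K}\left(\tfrac12d^2(x,y)-\eta(y)\right),\qquad x\in M,
\end{equation}
is differentiable $\mu$-a.e., the map $\psi=\exp(-\nabla\varphi)$ is the unique optimal map from $\mu$ to $\nu$, and for $\mu$-a.e. $x$ the minimum is attained at $y=\psi(x)$.
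\item {\it Area formula} \cite[3.2.5]{Federer}. A locally Lipschitz map $T:M\to M$ is differentiable a.e., and for measurable $E\subseteq M$ and $k\geq0$ one has $\int_{T(E)}k\dd\m\leq\int_E(k\circ T)\Jac(T)\dd\m$, with equality if $T$ is injective on $E$.
\item {\it Minkowski's inequality.} If $P$ and $Q$ are symmetric nonnegative $n\times n$ matrices, then $(\det P)^{1/n}+(\det Q)^{1/n}\leq(\det(P+Q))^{1/n}$.
\item {\it Cut locus} \cite{Sakai}. One has $y\notin\cut(x)$ if and only if there is only one minimal geodesic from $x$ to $y$, and $y$ is not conjugate to $x$ along it. The function $d^2$ is smooth near such pairs. An interior point of a minimal geodesic is not a cut point of either endpoint.
\end{itemize}

A function on $M$ is {\it semiconcave} if locally, in charts, it is the sum of a concave function and a smooth one; equivalently, it is locally the infimum of a family of smooth functions bounded in $C^2$. As for concave functions, its gradient is continuous on the set where it exists.

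\begin{lemma}\label{lem-ilmanen} {\bf (Ilmanen's insertion lemma)}
If $u_-\leq u_+$ on $M$ and both $u_+$ and $-u_-$ are semiconcave, then $u_-\leq u\leq u_+$ for some $u\in C^{1,1}_{\rm loc}(M)$.
\end{lemma}

For $t\in(0,1)$, the triangle and Cauchy-Schwarz inequalities give
\begin{equation}\label{triangle}
d^2(x,y)\leq\frac{d^2(x,z)}{t}+\frac{d^2(z,y)}{1-t},\qquad\text{with equality for } z\in Z_t(x,y).
\end{equation}
It follows that {\it $\min_{x\in K}(c\,d^2(x,\cdot)-k(x))$ is semiconcave for every $c>0$ and $k\in C(K)$}. Indeed, given $z_0\in M$, take a small closed ball $B'$ centered at $z_0$, so that $d^2$ is smooth near $B'\times B'$. If $\varepsilon>0$ is small, then by \eqref{triangle}, for all $x\in K$ and all $z$ near $z_0$,
$$d^2(x,z)=\min_{z'\in B'}\left(\frac{d^2(x,z')}{1-\varepsilon}+\frac{d^2(z',z)}{\varepsilon}\right),$$
and these functions of $z$ are bounded in $C^2$.

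\begin{proposition}\label{prop} {\bf (Density of the interpolant)}
The measure $\mu_s$ has a density $\rho$, and there is a Borel set $A\subseteq\supp f$ with $\mu(A)=1$ such that$:$
\begin{itemize}
\item[(a)] $\psi_s|_A$ sends null sets to null sets, and $\psi_s(A)=\{\rho>0\}$ up to a null set$;$
\item[(b)] $\psi_s|_A$ is differentiable, and $\rho(\psi_s(x))\Jac(\psi_s)(x)=\tilde f(x)$ for $x\in A;$
\item[(c)] for $x\in A$ one has $\psi(x)\notin\cut(x)$, $Z_s(x,\psi(x))=\{\psi_s(x)\}$, $a(x),b(x)\in(0,\infty)$ and
$$\rho(\psi_s(x))\leq\M_s^{-\frac1n}\left(\frac{a(x)}{\|f\|_1},\frac{b(x)}{\|g\|_1}\right).$$
\end{itemize}
\end{proposition}

\begin{proof}
Fix a $\sigma$-compact set $A_0$ with $\mu(A_0)=1$, at whose points $\varphi$ is differentiable, the minimum in \eqref{phi} is attained at $\psi(x)$, and $f(x)g(\psi(x))>0$. Since $\varphi$ is semiconcave, $\psi_s$ is continuous on $A_0$; in particular, $S_0=\psi_s(A_0)$ is a Borel set.

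\smallskip
\textbf{\underline{Step 1}:} {\it The endpoint maps.} For $x\in M$ and $y\in K$, consider the functions
$$\alpha_x=\frac{d^2(x,\cdot)}{2s}-\varphi(x),\qquad \beta_y=\eta(y)-\frac{d^2(\cdot,y)}{2(1-s)}.$$
By \eqref{phi} and \eqref{triangle}, $\beta_y\leq\alpha_x$ on $M$. Hence Lemma \ref{lem-ilmanen} provides $u\in C^{1,1}_{\rm loc}(M)$ with
$$\max_{y\in K}\beta_y\leq u\leq\min_{x\in K}\alpha_x.$$
For a differentiable function $k$, put
$$X_k(z)=\exp_z(-s\nabla k(z)),\qquad Y_k(z)=\exp_z((1-s)\nabla k(z)).$$
The maps $X=X_u$ and $Y=Y_u$ are locally Lipschitz on $M$.

Let $x\in A_0$ and $y=\psi(x)$, let $\gamma:[0,1]\to M$ be any minimal geodesic from $x$ to $y$, and let $z=\gamma(s)$. Then $\alpha_x(z)=\beta_y(z)$. Thus $x'\mapsto\alpha_{x'}(z)$ has a minimum at $x$, which gives $\dot\gamma(0)=-\nabla\varphi(x)$. Therefore $\gamma$ is unique and $Z_s(x,y)=\{z\}=\{\psi_s(x)\}$. Furthermore, $\alpha_x$ and $\beta_y$ are smooth near $z$ and touch $u$ at $z$ from above and from below, respectively. Hence
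\begin{equation}\label{grad}
\nabla u(z)=\nabla\alpha_x(z)=\nabla\beta_y(z)=\dot\gamma(s),
\end{equation}
and consequently $X\circ\psi_s={\rm id}$ and $Y\circ\psi_s=\psi$ on $A_0$.

\smallskip
\textbf{\underline{Step 2}:} {\it The area formula.} The map $X$ is a bijection of $S_0$ onto $A_0$, with inverse $\psi_s$. For a Borel set $E\subseteq S_0$ we have $\psi(X(E))=Y(E)$, and so
$$\mu_s(E)=\mu(X(E))=\int_E(\tilde f\circ X)\Jac(X)\dd\m,\qquad
\mu_s(E)\leq\nu(Y(E))\leq\int_E(\tilde g\circ Y)\Jac(Y)\dd\m.$$
Thus $\mu_s$ has a density $\rho$ vanishing outside $S_0$. Moreover, there is a Borel set $S\subseteq S_0$, equal to $\{\rho>0\}$ up to a null set, on which $\nabla u$ is differentiable and
\begin{equation}\label{rho}
0<\rho=(\tilde f\circ X)\Jac(X)\leq(\tilde g\circ Y)\Jac(Y).
\end{equation}
Let $A=A_0\cap\psi_s^{-1}(S)$. Since $\mu_s(\psi_s(N))=\mu(N)$ for Borel sets $N\subseteq A$, and $\rho>0$ on $S$, we obtain (a). For $x\in A$, the differential of $X$ at $\psi_s(x)$ is invertible by \eqref{rho}. Its inverse is then a differential at $x$ of the continuous right inverse $\psi_s|_A$ of $X$, and (b) follows from \eqref{rho}.

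\smallskip
\textbf{\underline{Step 3}:} {\it Minkowski's inequality.} Fix $x\in A$, let $y,\gamma,z$ be as in Step 1, and write $\alpha=\alpha_x$, $\beta=\beta_y$. All Hessians and Jacobians below are taken at $z$. Since $\alpha-u$ and $u-\beta$ are twice differentiable and minimal at $z$, the operators
$$P=\Hess(\alpha-u),\qquad Q=\Hess(u-\beta)$$
are symmetric and nonnegative.

Let $L_t$ be the differential of $\exp_z$ at $t\dot\gamma(s)$, and let $k\in\{u,\alpha,\beta\}$. Near $z$ we have $X_\alpha\equiv x$ and $Y_\beta\equiv y$. By \eqref{grad} and the chain rule,
$${\rm d}X_k={\rm d}X_k-{\rm d}X_\alpha=sL_{-s}\Hess(\alpha-k),\qquad
{\rm d}Y_k={\rm d}Y_k-{\rm d}Y_\beta=(1-s)L_{1-s}\Hess(k-\beta)$$
at $z$. As $\Jac(X)$ and $\Jac(Y)$ are positive by \eqref{rho}, the operators $L_{-s}$, $L_{1-s}$, $P$ and $Q$ are invertible. Then so is $\Hess(\alpha-\beta)=P+Q$. Hence $X_\beta$ and $Y_\alpha$ are local diffeomorphisms at $z$, and
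\begin{equation}\label{ratios}
\frac{\Jac(X)}{\Jac(X_\beta)}=\frac{\det P}{\det(P+Q)},\qquad
\frac{\Jac(Y)}{\Jac(Y_\alpha)}=\frac{\det Q}{\det(P+Q)}.
\end{equation}

The map $Y_\alpha$ prolongs the geodesics issuing from $x$:
$$Y_\alpha(\exp_x(s\xi))=\exp_x(\xi)\qquad\text{for } \xi \text{ near } \dot\gamma(0).$$
The left hand side is a local diffeomorphism in $\xi$, so $y$ is not conjugate to $x$ along $\gamma$. Since $\gamma$ is unique, $y\notin\cut(x)$. The same identity now shows that $y'\mapsto Z_s(x,y')$ is, near $y$, the local inverse of $Y_\alpha$. Symmetrically, $x'\mapsto Z_{1-s}(y,x')$ is the local inverse of $X_\beta$ near $x$. By the definition of the distortion coefficients,
$$v_{1-s}(y,x)=\frac1{(1-s)^n\Jac(X_\beta)},\qquad v_s(x,y)=\frac1{s^n\Jac(Y_\alpha)}.$$
In particular, $a(x),b(x)\in(0,\infty)$. Minkowski's inequality, \eqref{ratios} and \eqref{rho} yield
\begin{align*}
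1&\geq(1-s)\big(v_{1-s}(y,x)\Jac(X)\big)^{\frac1n}+s\big(v_s(x,y)\Jac(Y)\big)^{\frac1n}\\
&\geq\rho(z)^{\frac1n}\left[(1-s)\left(\frac{\|f\|_1}{a(x)}\right)^{\frac1n}+s\left(\frac{\|g\|_1}{b(x)}\right)^{\frac1n}\right],
\end{align*}
which is (c).
\end{proof}

\section{The gap-function and the deficit: proof of the main results}\label{sec-main}

For $t\in(0,1)$ and $U,V>0$, let $D_t(U,V)=\kappa|U^\kappa-V^\kappa|^{1/\kappa}$, where $\kappa=\min(t,1-t)$. Young's inequality holds with this remainder:
\begin{equation}\label{young}
U^tV^{1-t}\leq tU+(1-t)V-D_t(U,V).
\end{equation}
Indeed, by symmetry and homogeneity we may take $t=1/r$ with $r\geq2$, $V=1$ and $U=\tau^r$. The claim becomes $\tau^r-r\tau+r-1-|\tau-1|^r\geq0$. This function vanishes at $\tau=1$, and its derivative is nonpositive on $(0,1)$ and nonnegative on $(1,\infty)$, because $\tau\mapsto\tau^{r-1}$ is superadditive.

Given numbers $a,b,c,d>0$, put $N=\M_s^{-\frac1n}(ac,bd)$ and
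$$V_0=\Big(\frac N{ac}\Big)^{\frac1n},\qquad V_1=\Big(\frac N{bd}\Big)^{\frac1n},\qquad
U_0=\Big(\frac a{\M_s^p(a,b)}\Big)^p,\qquad U_1=\Big(\frac b{\M_s^p(a,b)}\Big)^p,$$
the last two only for $0<p<\infty$. Each pair is normalized: $(1-s)V_0+sV_1=(1-s)U_0+sU_1=1$. The gap-function is
$$G_s^{p,n}(a,b,c,d)=\begin{cases}
\tilde p^{-1}\left[(1-s)D_\theta(U_0,V_0)+sD_\theta(U_1,V_1)\right]&\text{if } 0<p<\infty;\\[1mm]
nD_s(V_0,V_1)&\text{if } p=0;\\[1mm]
n\min(s,1-s)\,|a^{\frac1n}-b^{\frac1n}|\left(\frac N{ab\max(c,d)}\right)^{\frac1n}&\text{if } p=+\infty;\\[1mm]
G_s^{-\tilde p,n}(c,d,a,b)&\text{if } -\frac1n\leq p<0.
\end{cases}$$
This is exactly the function of \cite[Lemma 2.1]{BK}. For $0<p<\infty$, the four means displayed there are $U_i^{1/p}$ and $V_i^n$ $(i=0,1)$, and $\min(\theta,1-\theta)=n\tilde p/\max(np,1)$. For $p=0$, one has $(V_0^n,V_1^n)=(bd,ac)/\M_s^{1/n}(bd,ac)$.

\begin{lemma}\label{lem-holder} {\bf (H\"older inequality with exponential gap)}
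For $p\geq-\frac1n$ and $a,b,c,d>0$,
$$\M_s^p(a,b)\,\M_s^{-\tilde p}(c,d)\geq e^{G_s^{p,n}(a,b,c,d)}\,\M_s^{-\frac1n}(ac,bd).$$
The gap vanishes exactly when $a/b=(d/c)^\theta$ if $p>-\frac1n$, and exactly when $c=d$ if $p=-\frac1n$.
\end{lemma}

\begin{proof}
Replacing $(p,a,b,c,d)$ by $(-\tilde p,c,d,a,b)$ changes $-\tilde p$ into $p$ and $\theta$ into $1/\theta$, and it exchanges $p=-\frac1n$ with $p=+\infty$. So we may assume $p\geq0$. Let $\Gamma=G_s^{p,n}(a,b,c,d)$ and $H=\M_s^p(a,b)\M_s^{-\tilde p}(c,d)/N$. Since $1-q\Gamma\leq e^{-q\Gamma}$, it suffices to show that $H^{-q}\leq1-q\Gamma$ for some $q>0$. For $0<p<\infty$ we have $p\theta=\tilde p=(1-\theta)/n$, and \eqref{young} gives the first two lines below; in the third one we assume, by symmetry, that $a\geq b$:
\begin{align*}
0<p<\infty:&& H^{-\tilde p}&=(1-s)U_0^\theta V_0^{1-\theta}+sU_1^\theta V_1^{1-\theta}\leq1-\tilde p\,\Gamma;\\
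p=0:&& H^{-\frac1n}&=V_0^{1-s}V_1^s\leq1-\Gamma/n;\\
p=+\infty:&& H^{-\frac1n}&=(1-s)V_0+s(b/a)^{\frac1n}V_1=1-s(a^{\frac1n}-b^{\frac1n})\left(\tfrac N{abd}\right)^{\frac1n}\leq1-\Gamma/n.
\end{align*}
In these three cases $\Gamma=0$ means $U_0/U_1=V_0/V_1$, $V_0=V_1$ and $a=b$, respectively. Each of these reads $a/b=(d/c)^\theta$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm-deficit} and \ref{thm-equality}]
Let $x\in A$ and $z=\psi_s(x)$. Note that $\M_s^{-\tilde p}(1/\|f\|_1,1/\|g\|_1)=1/\Lambda$. By \eqref{hyp}, Lemma \ref{lem-holder} and Proposition \ref{prop}(c), in this order,
\begin{equation}\label{chain}
\tilde h(z)\geq\frac{\M_s^p(a(x),b(x))}\Lambda\geq e^{G(x)}\M_s^{-\frac1n}\left(\frac{a(x)}{\|f\|_1},\frac{b(x)}{\|g\|_1}\right)\geq e^{G(x)}\rho(z).
\end{equation}
In view of Proposition \ref{prop}(a), $\tilde h\geq\rho$ a.e. on $M$. Since $\|\rho\|_1=1$, we get
$$\delta_{M,s}^p(f,g,h)=\|\tilde h-\rho\|_1\geq\int_{\{\rho>0\}}\Big(\frac{\tilde h}\rho-1\Big)\dd\mu_s\geq\int_M(e^G-1)\dd\mu,$$
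which proves Theorem \ref{thm-deficit}.

In particular, the deficit vanishes if and only if $\tilde h=\rho$ a.e. By Proposition \ref{prop}(a) and (b), this is equivalent to (i) together with
\begin{equation}\label{jac}
h(\psi_s(x))\Jac(\psi_s)(x)=\frac{\Lambda}{\|f\|_1}f(x)\qquad\text{for a.e. } x\in A.
\end{equation}
When it happens, \eqref{chain} also forces
\begin{equation}\label{tight}
G(x)=0\quad\text{and}\quad h(\psi_s(x))=\M_s^p(a(x),b(x))\qquad\text{for a.e. } x\in A.
\end{equation}

\textbf{\underline{Case 1}:} $p>-\frac1n$. By Lemma \ref{lem-holder} and the identity $\M_s^p(\|f\|_1^\theta,\|g\|_1^\theta)=\Lambda^\theta$, condition \eqref{tight} is the same as (iii). Under (iii), equation \eqref{jac} reads
$$\Jac(\psi_s)(x)=v_{1-s}(\psi(x),x)\left(\Lambda/\|f\|_1\right)^{1-\theta},$$
which is (ii).

\textbf{\underline{Case 2}:} $p=-\frac1n$. Now $G=0$ means (iii$'$). Under (iii$'$) we have $\Lambda=\|f\|_1$, so \eqref{jac} and the second identity in \eqref{tight} together are (ii$'$).

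In both cases, the conditions of Theorem \ref{thm-equality} are equivalent to the conjunction of (i), \eqref{jac} and \eqref{tight}, and hence to $\delta_{M,s}^p(f,g,h)=0$.
\end{proof}

\begin{remark}\label{rem-supp}\rm
Condition (i) has to be understood as explained after Theorem \ref{thm-equality}. Closed supports would not do, since increasing $h$ on a countable set can enlarge its closed support by a set of positive measure without changing the deficit. Nor may $\psi_s$ be applied to every point of $\supp f$. In $\R^n$, let $f$ be the indicator function of $[0,1]^n$ and $\psi(x)=(x_1+C(x_1),x_2,\dots,x_n)$, where $C$ is the Cantor function. This optimal map sends $\mu$ to a measure whose density $g$ is an indicator function. The indicator function $h$ of $\psi_s([0,1]^n)=[0,1+s]\times[0,1]^{n-1}$ satisfies \eqref{hyp}, (ii) and (iii), and yet the deficit equals $s$.
\end{remark}

\section{Appendix: Proof of Lemma \ref{lem-ilmanen}}\label{appendix}

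We follow the convex envelope argument of Fathi and Zavidovique \cite{FZ}. Multiplication by a smooth nonnegative function preserves semiconcavity. By a partition of unity, we may therefore assume that $u_\pm$ are compactly supported functions on $\R^n$; any function lying between them then vanishes wherever both do. Choose $C>0$ such that $u_-+C|\cdot|^2$ is convex and $u_+-C|\cdot|^2$ is concave. The convex envelope of $k=u_++C|\cdot|^2$ is
$$\hat k(z)=\inf\Big\{\sum_i\lambda_ik(z+\xi_i):\ \lambda_i\geq0,\ \sum_i\lambda_i=1,\ \sum_i\lambda_i\xi_i=0\Big\},$$
the sums being finite, and it satisfies $u_-+C|\cdot|^2\leq\hat k\leq k$. Each function $z\mapsto k(z+\xi)-2C|z|^2$ is concave, hence so is $\hat k-2C|\cdot|^2$, as an infimum of concave functions. A convex function with this property has a Lipschitz gradient, see \cite[Corollary 3.3.8]{CS}. Thus $u=\hat k-C|\cdot|^2$ is the required function. \hfill$\square$

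\end{document}
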